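\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Dd}{\mathbb{D}^{1,2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\bar{\mu}}
\newcommand{\fr}{\frac12}
\newenvironment{pf}{\par\noindent\textbf{Proof}: }{\qed\par\medskip}

\begin{document}

\title{A short proof of It\^o's formula\\ for Gaussian processes with singular covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the It\^o formula of Kruk and Russo for the extended Skorohod integral with respect to a Gaussian process with singular covariance. The formula is reduced to the rule $de^{v}=e^{v}dv$ for a deterministic function $v$. The proof needs fewer assumptions on the covariance than the original one, and it covers functions of class $C^2$. We also give short proofs of their theorem linking the symmetric and Skorohod integrals and of their It\^o-Stratonovich formula, from which one hypothesis is removed.
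\end{abstract}

\section{Introduction}

A centered Gaussian process $X$ whose paths are rougher than those of Brownian motion is out of reach of semimartingale theory. Two integrals remain available. One is the Skorohod integral, defined by duality with the Malliavin derivative. The other is the symmetric integral of \cite{RV}, defined by regularization.

Kruk and Russo \cite{KR} study both of them starting from the covariance $R$ alone, with no underlying Wiener process. Their central result, Proposition 11.7 in \cite{KR}, is the formula
\begin{equation}\label{Ito}
f(X_t)=f(0)+\int_0^t f'(X_s)\,\delta^*X_s+\fr\int_0^t f''(X_s)\,d\gamma(s).
\end{equation}
Here $\gamma(s)=Var(X_s)$, $f$ is smooth with bounded derivatives, and $\delta^*$ is an extension of the Skorohod integral. The result applies, for instance, to fractional Brownian motion with any Hurst index.

Formulae of this kind go back to \cite{AMN}, and there are several proofs of them for extended integrals. The one in \cite{KR} follows \cite{CN, MV} and works chaos by chaos: the $n$-th Hermite polynomial calls for $n$ Gaussian integrations by parts, $n+2$ derivatives of $f$, and the heat equation. Versions for $f$ of class $C^2$ appear in \cite{LN, SV}, the latter by approximation from polynomials. The simplest argument we know of is Bender's $S$-transform method \cite{B03, B20}, which also reaches processes with jumps. There a Gaussian change of measure expresses the transform of $f(X_s)$ through the heat semigroup, and one concludes by the heat equation and a chain rule in two variables. To obtain the statement of \cite{KR} in this way, one still has to pass from exponential to polynomial test variables, and to recognize the singular bilinear form of \cite{KR} as a Stieltjes integral.

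Our proof consists of two observations.
\begin{itemize}
\item The singular bilinear form is a Stieltjes integral because of a one-line identity for divided differences (Proposition \ref{PStieltjes}). The covariance is not regularized, and no Hilbert space of integrands is constructed.
\item The duality relation which gives a meaning to \eqref{Ito} is then linear in a single function $\Phi(x,z)=f(x)p(z)$, where $p$ is the test polynomial. If $\Phi$ is replaced by $e^{i(\lambda x+\eta z)}$, that relation is the rule for differentiating an exponential (Lemma \ref{LPrice}).
\end{itemize}
No change of measure, heat kernel, Hermite identity or Gaussian integration by parts is used, and the times at which the variance vanishes need no attention.

Lemma \ref{LPrice} is not new in itself. It is a form of Price's identity \cite{Price}, whose Fourier proof is classical; see \cite[Appendix B]{KN} for a recent account. Hirsch, Roynette and Yor \cite{HRY} use such an identity as an It\^o formula for the one-time marginals of a Gaussian process. Our point is that, applied to the pair formed by $X_s$ and the test variable, it already is the almost sure formula \eqref{Ito}. The idea of starting from $f(x)=e^{i\lambda x}$ also occurs in white noise calculus, see \cite{AAL}.

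We then treat the two main results of \cite{KR} on the symmetric integral, namely Theorem 13.5 and Corollary 13.7 there. We keep the decomposition into a divergence and a trace, which goes back to \cite{NP} and is used in \cite{KR, OR}. The gain comes from regarding an integrand as a function of time with values in $\Dd$. The vector valued calculus of \cite[Section 9]{KR} is then replaced by dominated convergence. For It\^o-Stratonovich formulae under other hypotheses, which allow rougher processes, see \cite{RVi}.

Section \ref{s2} contains the assumptions and definitions. The whole proof of \eqref{Ito} is in Section \ref{s3}. Section \ref{s4} is devoted to the symmetric integral.

\section{Preliminaries and basic assumptions}\label{s2}

Let $X=(X_t)_{t\ge0}$ be a centered Gaussian process with continuous paths, hence continuous in $L^2(\Omega)$. We suppose that $X_0=0$, that $X_t\to X_\infty$ in $L^2(\Omega)$ as $t\to\infty$, and that $X$ generates the underlying $\sigma$-field. We put $X_t=0$ for $t<0$, and
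\[
R(s_1,s_2)=E(X_{s_1}X_{s_2}),\qquad \gamma(s)=R(s,s).
\]
The mixed derivative $\partial^2R=\frac{\partial^2R}{\partial s_1\partial s_2}$ is a distribution on $\R^2$, supported in $\R_+^2$. The diagonal of $\R^2$ is denoted by $\Delta$. The subscript in $C_0^k$ indicates compact support, and $C_b^\infty$ is the set of smooth functions whose derivatives of order at least one are bounded. The Paley-Wiener integral of $\phi\in C^1_0(\R)$ is
\[
I(\phi)=-\int_0^\infty X_s\,\phi'(s)\,ds .
\]
The following assumptions are in force throughout.

\medskip
\noindent\textbf{Assumption (A$_0$)} The function $R(\cdot,\infty)$ has bounded variation. We write $\nu(ds)=R(ds,\infty)$.

\smallskip
\noindent\textbf{Assumption (B)} The distribution $\mb=(s_1-s_2)\,\partial^2R$ is a finite signed measure.

\medskip
Outside $\Delta$ we set $\mu=\mb/(s_1-s_2)$. The bilinear form of \cite{KR} is
\begin{equation}\label{form}
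\langle \phi,u\rangle_\cH=\int \phi u\,d\nu-\fr\int_{\Delta^c}\big(\phi(s_1)-\phi(s_2)\big)\big(u(s_1)-u(s_2)\big)\,d\mu .
\end{equation}

\begin{df}\label{Dext}
A measurable process $u$ belongs to $Dom(\delta)^*$ if
\begin{equation}\label{M}
E\left(\int u_s^2\,d|\nu|+\int (u_{s_1}-u_{s_2})^2\,d|\mb|\right)<\infty
\end{equation}
and if there is $Z\in L^2(\Omega)$ such that
\begin{equation}\label{dual}
E\big(p(I(\phi))\,Z\big)=E\big(p'(I(\phi))\,\langle\phi,u\rangle_\cH\big)
\end{equation}
for every polynomial $p$ and every $\phi\in C_0^1(\R)$. We then write $Z=\delta^*(u)$, and $\int_0^tu_s\,\delta^*X_s$ stands for $\delta^*(u1_{[0,t]})$.
\end{df}

The right-hand side of \eqref{dual} is finite by \eqref{M} and Cauchy-Schwarz, since $\phi$ is Lipschitz. The variables $I(\phi)$ are dense in the Gaussian space of $X$. So the variables $p(I(\phi))$ are total in $L^2(\Omega)$ by \cite[Theorem 1.1.1]{N}, and $Z$ is unique.

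\begin{rem}
\begin{enumerate}
\item Definition \ref{Dext} is Definition 10.2 of \cite{KR}. It is stated there with Hermite polynomials, which is equivalent by linearity. The factor $\fr$ in \eqref{form} is missing from some displays of \cite{KR}, but it is present in their definition of $\|\cdot\|_\cH$ and at the end of their proof of \eqref{Ito}.
\item Assumption (A$_0$) is a part of Assumption (A) in \cite{KR}. Assumption (B) is theirs, the Radon measure $\mb$ being finite as in their Remark 3.3.
\end{enumerate}
\end{rem}

\section{It\^o formula for the extended Skorohod integral}\label{s3}

We first identify the form \eqref{form}.

\begin{prop}\label{PStieltjes}
Let $\phi\in C_0^1(\R)$ and $c(s)=E(X_sI(\phi))$. Then $c$ is continuous with bounded variation, and $\langle\phi,u\rangle_\cH=\int u\,dc$ for every bounded Borel function $u$.
\end{prop}

\begin{pf}
Let $q(s_1,s_2)=\int_0^1\phi'(\theta s_1+(1-\theta)s_2)\,d\theta$ be the divided difference of $\phi$. It is bounded and symmetric. Suppose first that $\phi$ is smooth. Take $\psi,\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-1,1]$, and put $\chi_n=\chi(\cdot/n)$. For large $n$ we have $\chi_n\phi=\phi$, so that
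\[
\psi(s_1)\phi(s_2)=(\psi\phi)(s_1)\,\chi_n(s_2)-(s_1-s_2)\,\psi(s_1)\chi_n(s_2)\,q(s_1,s_2).
\]
Applying the distribution $\partial^2R$ to both sides gives
\[
E\big(I(\psi)I(\phi)\big)=E\big(I(\psi\phi)I(\chi_n)\big)-\int\psi(s_1)\chi_n(s_2)\,q\,d\mb .
\]
Now $I(\chi_n)=-\int_0^\infty X_{ns}\chi'(s)\,ds\to X_\infty$ in $L^2(\Omega)$, and $E(I(\psi\phi)X_\infty)=\int\psi\phi\,d\nu$. Letting $n\to\infty$, we obtain
\begin{equation}\label{dc}
-\int c\,\psi'\,ds=\int\psi\phi\,d\nu-\int\psi(s_1)\,q\,d\mb .
\end{equation}
This extends to $\phi\in C^1_0(\R)$ by mollifying $\phi$, since $\phi$, $q$ and $c$ are then approximated uniformly.

By \eqref{dc}, the derivative of the continuous function $c$ is a finite measure, and
\[
\int u\,dc=\int u\phi\,d\nu-\int u(s_1)\,q\,d\mb
\]
for bounded Borel $u$. Exchanging $s_1$ and $s_2$ changes the sign of the measure $q\,\mb$. The last integral therefore equals $\fr\int(u(s_1)-u(s_2))\,q\,d\mb$. Since $q\,d\mb=(\phi(s_1)-\phi(s_2))\,d\mu$ outside $\Delta$, we recognize \eqref{form}.
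\end{pf}

For the rest of this section we fix $t>0$ such that $\gamma$ has bounded variation on $[0,t]$. We also fix $a>0$ with $4a\max_{[0,t]}\gamma<1$, so that $E(e^{2aX_s^2})$ is bounded on $[0,t]$.

\begin{lem}\label{LPrice}
Let $\phi$ and $c$ be as above and $G=I(\phi)$. Let $\Phi\in C^2(\R^2)$ be bounded, together with its first and second derivatives, by $Ce^{ax^2+|z|}$. Then
\begin{equation}\label{Price}
\begin{split}
E\,\Phi(X_t,G)-E\,\Phi(0,G)={}&\fr\int_0^tE\,\partial_{xx}\Phi(X_s,G)\,d\gamma(s)\\
&+\int_0^tE\,\partial_{xz}\Phi(X_s,G)\,dc(s).
\end{split}
\end{equation}
\end{lem}

\begin{pf}
If $\Phi(x,z)=e^{i(\lambda x+\eta z)}$, then $E\,\Phi(X_s,G)=e^{v(s)}$, where
\[
v(s)=-\fr\lambda^2\gamma(s)-\lambda\eta\,c(s)-\fr\eta^2E(G^2).
\]
Since $\partial_{xx}\Phi=-\lambda^2\Phi$ and $\partial_{xz}\Phi=-\lambda\eta\Phi$, identity \eqref{Price} reads
\[
e^{v(t)}-e^{v(0)}=\int_0^te^{v}\,dv .
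\]
This holds because $v$ is continuous with bounded variation. By Fourier inversion and Fubini's theorem, \eqref{Price} follows for $\Phi\in C_0^\infty(\R^2)$.

In general, multiply $\Phi$ by $\chi_n(x)\chi_n(z)$ and mollify at scale $1/n$. The resulting functions converge pointwise to $\Phi$, together with their derivatives up to order two. For any $b>a$ they are all bounded by a constant times $e^{bx^2+|z|}$. If $b$ is close to $a$, then $E(e^{bX_s^2+|G|})$ is bounded on $[0,t]$ by Cauchy-Schwarz. Dominated convergence concludes the proof.
\end{pf}

We can now prove the main result. It covers every $f\in C_b^\infty(\R)$, so it contains Proposition 11.7 of \cite{KR}.

\begin{thm}\label{TIto}
Suppose (A$_0$), (B) and that $\gamma$ has bounded variation on $[0,t]$. Let $f\in C^2(\R)$ satisfy $|f|+|f'|+|f''|\le Ce^{ax^2}$, where $4a\max_{[0,t]}\gamma<1$. Then $f'(X)1_{[0,t]}\in Dom(\delta)^*$ and \eqref{Ito} holds.
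\end{thm}

\begin{pf}
Put $u=f'(X)1_{[0,t]}$ and $Z=f(X_t)-f(0)-\fr\int_0^tf''(X_s)\,d\gamma(s)$. The variables $f(X_s)$, $f'(X_s)$, $f''(X_s)$, $s\le t$, are bounded in $L^2(\Omega)$. Hence $Z\in L^2(\Omega)$ and \eqref{M} holds. We apply Lemma \ref{LPrice} with $\Phi(x,z)=f(x)p(z)$, and then Proposition \ref{PStieltjes} to the paths of $u$. This gives
\[
E\big(p(G)Z\big)=E\left(p'(G)\int_0^tf'(X_s)\,dc(s)\right)=E\big(p'(G)\langle\phi,u\rangle_\cH\big),
\]
which is \eqref{dual}.
\end{pf}

\begin{rem}\label{Rweight}
Let $w$ be a continuous function with bounded variation on $[0,t]$ and $w(0)=0$. Lemma \ref{LPrice} gives the differential of $e(s)=E(p(G)f(X_s))$. Inserting it in $w(t)e(t)-\int_0^te\,dw=\int_0^tw\,de$, the same proof yields
\begin{equation}\label{weight}
\begin{split}
\int_0^tf(X_s)\,dw(s)={}&w(t)f(X_t)-\int_0^tw(s)f'(X_s)\,\delta^*X_s\\
&-\fr\int_0^tw(s)f''(X_s)\,d\gamma(s).
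\end{split}
\end{equation}
\end{rem}

\section{Link with the symmetric integral}\label{s4}

As in \cite[Section 13]{KR}, we now suppose that $X_s=X_T$ for $s\ge T$, and we add two assumptions.

\medskip
\noindent\textbf{Assumption (C)} The marginal of $|\mb|$ is absolutely continuous with respect to $|\nu|$.

\smallskip
\noindent\textbf{Assumption (D)} $\nu\ge0$ and $\mu\le0$.

\subsection{Spaces of integrands}

The measures $\nu$ and $\mu$ are carried by $[0,T]$ and $[0,T]^2\setminus\Delta$, and $\nu$ has no atoms. Let $S$ be the disjoint union of these two sets. Let $m$ be the measure on $S$ equal to $\nu$ on the first and to $\fr|\mu|$ on the second. For a function $y$ of time with values in a Hilbert space, we define $\nabla y$ on $S$ and $N(y)$ by
\[
\nabla y(s)=y(s),\qquad \nabla y(s_1,s_2)=y(s_1)-y(s_2),\qquad N(y)^2=\int_S\|\nabla y\|^2\,dm .
\]
By (C), if $y_n\to y$ $\nu$-a.e., then $\nabla y_n\to\nabla y$ $m$-a.e. Fatou's lemma then shows that
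\begin{equation}\label{Fatou}
\text{if $(y_n)$ is $N$-Cauchy and $y_n\to y$ $\nu$-a.e., then $N(y_n-y)\to0$.}
\end{equation}
Every $N$-Cauchy sequence has a $\nu$-a.e.\ convergent subsequence, so the space $\{N<\infty\}$ is complete.

For real functions, (D) gives $N(y)^2=\langle y,y\rangle_\cH$. The space $L_R$ of \cite{KR} is the $N$-closure of $C_0^1$, and it is thus a Hilbert space. By Proposition \ref{PStieltjes},
\[
E\big(I(\phi)^2\big)=-\int c\,\phi'\,ds=\int\phi\,dc=N(\phi)^2 .
\]
So $I$ extends to an isonormal Gaussian process on $L_R$. Let $\phi_n\in C_0^1$ equal $1$ on $[0,t]$, decrease on $[t,t+\frac1n]$ and vanish afterwards. Then $I(\phi_n)\to X_t$ in $L^2(\Omega)$, and \eqref{Fatou} shows that $1_{[0,t]}\in L_R$ with $I(1_{[0,t]})=X_t$.

Let $D$, $\delta$ and $\Dd$ be the Malliavin derivative, the divergence and the Sobolev space of this isonormal process. From now on a process is regarded as a function of time with values in $\Dd$, and $\|\cdot\|$ is the norm of $\Dd$. For a finite sum $y=\sum F_jh_j$ with $F_j\in\Dd$ and $h_j\in L_R$, we have
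\[
N(y)^2=\sum_{j,k}\langle F_j,F_k\rangle_{\Dd}\langle h_j,h_k\rangle_\cH=E\|y\|^2_{L_R}+E\|Dy\|^2_{L_R\otimes L_R}.
\]
Hence $\Dd(L_R)$ is the $N$-closure of such sums, and its norm is $N$.

We use two textbook facts, valid for any isonormal process \cite[Section 1.3.1]{N}. The space $\Dd(L_R)$ lies in the domain of $\delta$, with the bound below, and $\delta$ is explicit on products:
\begin{equation}\label{text}
\|\delta(y)\|_{L^2(\Omega)}\le N(y),\qquad \delta(Fh)=F\,I(h)-\langle DF,h\rangle_\cH,
\end{equation}
for $y\in\Dd(L_R)$, $F\in\Dd$ and $h\in L_R$. Since $Dp(I(\phi))=p'(I(\phi))\phi$, the operators $\delta$ and $\delta^*$ agree on $\Dd(L_R)$.

\subsection{The trace formula}

Let $Y$ be a measurable process, with $Y_s=Y_0$ for $s<0$. We write $y^r=y(\cdot+r)$ for time shifts. The hypothesis below follows from those of \cite[Theorem 13.5]{KR}.

\medskip
\noindent\textbf{Hypothesis TR} The map $s\mapsto Y_s$ is continuous with values in $\Dd$, $N(Y)<\infty$, and $N(Y^r-Y)\to0$ as $r\to0$.

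\medskip
For $\eps>0$ we put $k_s=\frac1{2\eps}1_{[s-\eps,s+\eps]}$ and
\[
J_\eps(t)=\int_0^tY_s\,\frac{X_{s+\eps}-X_{s-\eps}}{2\eps}\,ds,\qquad Tr_\eps(t)=\int_0^t\langle DY_s,k_s\rangle_\cH\,ds .
\]
Their limits in probability as $\eps\to0$, when they exist, are the symmetric integral $\int_0^tY\,d^\circ X$ and the symmetric trace $(Tr^0DY)(t)$. The normalization by $2\eps$ is the one used in the proofs of \cite{KR}.

\begin{thm}\label{Ttrace}
Suppose Hypothesis TR and let $t>0$. Then $Y1_{[0,t]}\in\Dd(L_R)$, and $J_\eps(t)-Tr_\eps(t)\to\delta(Y1_{[0,t]})$ in $L^2(\Omega)$. In particular, the symmetric integral exists if and only if the symmetric trace does, and then
\[
\int_0^tY\,d^\circ X=\int_0^tY\,\delta X+(Tr^0DY)(t).
\]
\end{thm}

\begin{pf}
Put $h=1_{[0,t]}$ and $u=Yh$. The map $s\mapsto Y_sk_s$ is continuous with values in $\Dd(L_R)$, because $I(k_s)=(X_{s+\eps}-X_{s-\eps})/2\eps$ is continuous in $L^2(\Omega)$. Its Riemann sums over $[0,t]$ converge, at each time $\tau$, to
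\[
u_\eps(\tau)=\frac1{2\eps}\int_{-\eps}^{\eps}u^r(\tau)\,dr .
\]
By \eqref{Fatou}, $u_\eps=\int_0^tY_sk_s\,ds$ in $\Dd(L_R)$. By \eqref{text}, $\delta(u_\eps)=J_\eps(t)-Tr_\eps(t)$, and it suffices to prove that $N(u_\eps-u)\to0$. By Minkowski's inequality, this follows if $N(u^r-u)\to0$ as $r\to0$.

Let $M=\sup_{s\le T+1}\|Y_s\|$. Since $u^r=Y^rh^r$ and $0\le h\le1$, we have for $|r|\le1$
\begin{equation}\label{product}
\|\nabla u^r\|\le\|\nabla Y^r\|+M\,|\nabla h^r|\quad\text{on }S.
\end{equation}
The right-hand side converges in $L^2(m)$ as $r\to0$, by Hypothesis TR and because $N(h^r-h)=\|X_{t-r}-X_{-r}-X_t\|_{L^2(\Omega)}\to0$. Moreover $u$ is continuous outside the $\nu$-null set $\{0,t\}$, so $\nabla u^r\to\nabla u$ $m$-a.e. The dominated convergence theorem, in its form with converging majorants, gives $N(u^r-u)\to0$.
\end{pf}

\subsection{It\^o formula for the symmetric integral}

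For $\eps_0>0$ we set
\[
\omega(s_1,s_2)=\sup_{|r|\le\eps_0}\|X_{s_1+r}-X_{s_2+r}\|_{L^2(\Omega)}.
\]
The next statement is Corollary 13.7 of \cite{KR}, without the hypothesis made there on $Var(X_{s+\eps}-X_s)-Var(X_s-X_{s-\eps})$.

\begin{cor}\label{CStrat}
Suppose that $\gamma$ has bounded variation and that $\int\omega^2\,d|\mu|<\infty$ for some $\eps_0>0$. Then, for $f\in C_b^\infty(\R)$ and $t>0$,
\[
f(X_t)=f(0)+\int_0^tf'(X_s)\,d^\circ X_s .
\]
\end{cor}

\begin{pf}
By dominated convergence, Hypothesis TR holds for every continuous $\Dd$-valued function $y$ such that
\begin{equation}\label{dom}
\|y(s_1+r)-y(s_2+r)\|\le C\,\omega(s_1,s_2),\qquad |r|\le\eps_0/2 .
\end{equation}
If $g\in C^2(\R)$ has bounded first and second derivatives, then $Dg(X_s)=g'(X_s)1_{[0,s]}$. It follows that $\|g(X_s)-g(X_{s'})\|\le C\|X_s-X_{s'}\|_{L^2(\Omega)}$, so $g(X)$ is continuous and satisfies \eqref{dom}. We take $Y=f'(X)$. In view of Theorems \ref{TIto} and \ref{Ttrace}, it remains to show that $Tr_\eps(t)\to\fr\int_0^tf''(X_s)\,d\gamma(s)$.

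We have $\langle1_{[0,s]},k_s\rangle_\cH=(R(s,s+\eps)-R(s-\eps,s))/2\eps$. Therefore
\[
Tr_\eps(t)=\int_0^tf''(X_s)\,dF_\eps(s),\qquad F_\eps(s)=\frac1{2\eps}\int_{-\eps}^0R(s+r,s+r+\eps)\,dr .
\]
The function $w_\eps=F_\eps-\gamma/2$ is continuous with bounded variation. It vanishes on $]-\infty,0]$ and tends to $0$ uniformly. By Cauchy-Schwarz,
\[
|R(s,\tau)-R(s',\tau')|\le C\big(\|X_s-X_{s'}\|_{L^2(\Omega)}+\|X_\tau-X_{\tau'}\|_{L^2(\Omega)}\big).
\]
So $w_\eps$ satisfies \eqref{dom} uniformly in $\eps\le\eps_0/2$. The same is true of $y_\eps=w_\eps f'''(X)$, both factors being bounded. By Theorem \ref{Ttrace}, $y_\eps1_{[0,t]}\in\Dd(L_R)$. Since $\sup_s\|y_\eps(s)\|\to0$, dominated convergence gives $N(y_\eps)\to0$. Inequality \eqref{product}, with $y_\eps$ in place of $Y$ and $r=0$, then gives $N(y_\eps1_{[0,t]})\to0$.

Finally, \eqref{weight} applied to $f''$ reads
\[
\int_0^tf''(X)\,dw_\eps=w_\eps(t)f''(X_t)-\delta(y_\eps1_{[0,t]})-\fr\int_0^tw_\eps f^{(4)}(X)\,d\gamma .
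\]
The three terms on the right tend to $0$ in $L^2(\Omega)$, the second one by \eqref{text}.
\end{pf}

\begin{rem}
The hypothesis we have dropped is used in \cite{KR} to bound the total variation of $F_\eps$ uniformly in $\eps$. If such a bound is available, then $dF_\eps\to\fr d\gamma$ weakly, and the trace converges pathwise. Theorem \ref{Ttrace} then gives the conversion formula of \cite[Corollary 13.6]{KR},
\[
\int_0^tg(X)\,d^\circ X=\int_0^tg(X)\,\delta X+\fr\int_0^tg'(X)\,d\gamma ,
\]
for every $g\in C^2(\R)$ with bounded first and second derivatives.
\end{rem}

\end{document}
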